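# Long paths of local minima in the spherical p-spin landscape: reversibility, typicality, and an exact criterion for memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sequences of jumps between local minima of the pure spherical $p$-spin model, for every $p\ge3$ and any number of jumps. We show that a path carries no memory exactly when the two-point complexity of each reversed jump is non-negative. In that case the whole landscape around every visited minimum is close to the landscape around a typical minimum of the same energy. Quenched multi-point complexities then never exceed the two-point one, and escape barriers do not depend on the history. Paths that never raise the energy satisfy the criterion, and iso-energetic paths stay memoryless for exponentially many jumps. Beyond known one-point results, the only input is the equality of the quenched and annealed two-point complexities. This is a published replica result, which we also prove in an explicit range of parameters.

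---

Effective theories of activated dynamics, such as the trap model [1], assume that a glassy system forgets its past each time it changes minimum. In low dimension this fails, since one slow event can trigger a cascade of faster ones [2]. In mean-field models the assumption can be tested on the energy landscape itself.

Pacco, Rosso and Ros [3] (see also [4]) did so for two consecutive jumps in the pure spherical $p$-spin model. They computed a three-point complexity with replicas and evaluated it for $p=3$. They found that stationary points can accumulate and cluster after a jump to higher energy, and concluded that iso-energetic paths are memoryless. Their analysis covers three points, and it reaches barriers through the assumption that these grow with distance.

Here we treat all $p$ and paths of any length. Let $\Sigma$ and $\Sigma^{(2)}$ be the one- and two-point complexities. We show that a path has no memory if and only if each of its jumps, from energy $\epsilon$ to energy $\epsilon'$ at overlap $q$, satisfies

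$$\Sigma^{(2)}(\epsilon',q|\epsilon)\ \ge\ \Sigma(\epsilon')-\Sigma(\epsilon).\tag{1}$$

Absence of memory refers to the entire landscape seen from the current minimum, so it includes the true escape barriers.

The theorems below are rigorous consequences of one property of a single jump, which we call regularity. Ros, Biroli and Cammarota [5] obtained this property by the replica method throughout the range of interest. We prove it in a smaller range, which contains the iso-energetic jumps at the reference energy of [3] and those at almost all energies when $p$ is large. Outside that range our conclusions rest on [5].

The method adapts quiet planting [6,7], which was used for spherical Gibbs measures in [8]. Truncated second moments of critical points were used in [9].

Sections I and II recall the model and the complexities. Section III defines typicality, Sec. IV states the results, and Secs. V and VI discuss them. All proofs are in the Appendices.

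## I. The pure spherical p-spin model

Configurations are unit vectors $\sigma\in\mathbb R^N$. The energy density is

$$h(\sigma)=\tfrac1{\sqrt2}\langle T,\sigma^{\otimes p}\rangle,\qquad T=J/\sqrt N,$$

where $J$ is a standard Gaussian vector in the space of symmetric tensors with the Frobenius norm. Its covariance is $(\sigma\cdot\sigma')^p/2N$, as in [3]. A point $\sigma$ is stationary with energy $\epsilon$ when $T\sigma^{p-1}=\sqrt2\,\epsilon\,\sigma$.

For $\epsilon<0$ the Hessian at such a point is $\sqrt{p(p-1)/2}\,(M+z)$. Here $M$ is a GOE matrix with limiting spectrum $[-2,2]$, and $z=|\epsilon|\sqrt{2p/(p-1)}$. The threshold energy $\epsilon_{\rm th}$ corresponds to $z=2$. Let $\Omega(z)$ be the average of $\log|z-\lambda|$ over the semicircle law, and set

$$\Lambda(\epsilon)=\tfrac12+\tfrac12\log(p-1)+\Omega(z),\qquad \Sigma(\epsilon)=\Lambda(\epsilon)-\epsilon^2 .$$

The function $\Sigma$ is strictly increasing and vanishes at $\epsilon_{\rm gs}$. For $\epsilon\in(\epsilon_{\rm gs},\epsilon_{\rm th})$, the number of stationary points below $\epsilon$ has mean $e^{N\Sigma(\epsilon)+o(N)}$ [10], and its ratio to the mean tends to one in probability [11]. Energies are taken in this interval throughout.

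A stationary point is *$\kappa$-nondegenerate* if all its Hessian eigenvalues have modulus at least $\kappa$. It is *$\kappa$-gapped* if they are also positive. We fix $\kappa>0$ smaller than one fifth of $\sqrt{p(p-1)/2}\,(z-2)$ at the energies considered.

## II. The two-point and multi-point complexity

### A. Annealed complexities and reciprocity

Let $\theta=(Q,\boldsymbol\epsilon)$ specify a positive definite overlap matrix and the energies of $\ell$ points. Let $\bar T_\theta$ be the tensor of least norm for which these points are stationary with these energies. Their annealed complexity is (Appendix A)

$$S_\ell(\theta)=\sum_{a=1}^\ell\Lambda(\epsilon_a)+\frac12\log\frac{\det (Q_{ab})}{\det (Q_{ab}^{\,p-1})}-\frac12\|\bar T_\theta\|^2 .\tag{2}$$

Thus $S_1=\Sigma$, and $\Sigma^{(2)}(\epsilon',q|\epsilon)=S_2-\Sigma(\epsilon)$ is the two-point complexity of [5,12]. Since $S_2$ is symmetric in the two points,

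$$\Sigma(\epsilon)+\Sigma^{(2)}(\epsilon',q|\epsilon)=\Sigma(\epsilon')+\Sigma^{(2)}(\epsilon,q|\epsilon').\tag{3}$$

So (1) says that the reversed jump has non-negative complexity. We call such a jump *reversible*.

### B. Quenched vs annealed: regular jumps

Let $\mathbb P_\epsilon$ be the Gaussian law of $h$ conditioned on a fixed point, the *root*, being stationary with energy $\epsilon$. An *$\eta$-neighbour* of type $(\epsilon',q)$ is a stationary point with energy within $\eta$ of $\epsilon'$ and overlap with the root within $\eta$ of $q$. Let $\mathcal N_\eta$ be their number.

**Definition.** The jump $(\epsilon\to\epsilon',q)$ is *regular* if $\Sigma^{(2)}=\Sigma^{(2)}(\epsilon',q|\epsilon)\ge0$ and, for every $\eta>0$ and all large $N$, there is $\tilde\epsilon$ within $\eta$ of $\epsilon$ with

$$\mathbb P_{\tilde\epsilon}\big(\mathcal N_\eta\ge e^{N(\Sigma^{(2)}-\eta)}\big)\ge e^{-\eta N}.$$

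A limit of regular jumps is regular. Reference [5] computes the typical value of $N^{-1}\log\mathcal N$ under $\mathbb P_\epsilon$ by replicas and finds the annealed value. In our terms its result reads:

> **(R)** Every jump with $\Sigma^{(2)}\ge0$ is regular.

## III. Landscape's geometry: typicality and memory

**Paths.** Fix energies $\epsilon_0,\dots,\epsilon_k$ and overlaps $q_1,\dots,q_k\in[0,1)$. Draw $\sigma_0$ uniformly among the $\kappa$-gapped minima with energy within $\eta_0$ of $\epsilon_0$. Then draw $\sigma_i$ uniformly among the $\kappa$-gapped $\eta_i$-neighbours of $\sigma_{i-1}$ of type $(\epsilon_i,q_i)$.

We write *w.h.p.* when a probability tends to one as $N\to\infty$, followed by $\eta_0\to0,\dots,\eta_k\to0$ in this order. The past is thus fixed before the next step is resolved.

**Typicality.** Let $\|\cdot\|_{C^2}$ bound a function and the operator norms of its first two derivatives on the unit ball. The distance between rooted landscapes is

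$$d\big((h,\sigma),(h',\sigma')\big)=\inf\{\|h-h'\circ O\|_{C^2}:\ O\text{ orthogonal},\ O\sigma=\sigma'\}.$$

For a set $A$ of rooted landscapes, $A^\rho$ is its closed $\rho$-neighbourhood.

We call $\sigma_i$ *typical* if $(h,\sigma_i)\in A^\rho$ w.h.p., for every $\rho>0$ and every sequence of Borel sets $A=A_N$ with $\mathbb P_{\epsilon_i}(A)\ge\frac12$. The law $\mathbb P_{\epsilon_i}$ does not involve the earlier steps. Hence a typical point retains no trace of them that survives a small perturbation of $h$.

## IV. The complexity along a path: results

### A. The criterion for memory

**Theorem 1.** Let $p\ge3$ and $k\ge1$.

(a) Suppose every jump of the path and its reverse are regular. Then w.h.p. step $i$ has $e^{N[\Sigma^{(2)}(\epsilon_i,q_i|\epsilon_{i-1})+o(1)]}$ available choices, and all of $\sigma_0,\dots,\sigma_k$ are typical.

(b) Suppose jump $i$ violates (1). Then there are $\rho>0$ and sets $A$ with $\mathbb P_{\epsilon_i}(A)\to1$ such that, w.h.p., either $\sigma_i$ does not exist or $(h,\sigma_i)\notin A^\rho$.

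Given (R), a path of jumps with non-negative complexity is therefore typical at every step **if and only if** every jump satisfies (1). Since $\Sigma$ is increasing, this includes all such paths with $\epsilon_0\ge\epsilon_1\ge\dots\ge\epsilon_k$.

To state the consequences, define the escape barrier to overlap $r$,

$$B_r(h,\sigma)=\inf_\gamma\max_\gamma h-h(\sigma).$$

The infimum is over continuous curves on the sphere from $\sigma$ to $\{\sigma':\sigma\cdot\sigma'\le r\}$. Let $b_N(\epsilon,r)$ be a median of $B_r$ under $\mathbb P_\epsilon$.

**Corollary.** If $\sigma_i$ is typical, the following hold w.h.p.

1. Fix $\kappa'>0$ and a small $\eta>0$. Then $\sigma_i$ has at most $e^{N[\Sigma^{(2)}(\epsilon,q|\epsilon_i)+C\eta]}$ $\kappa'$-nondegenerate $\eta$-neighbours of type $(\epsilon,q)$. In particular it has none when the exponent is negative.
2. $B_r(h,\sigma_i)=b_N(\epsilon_i,r)+o(1)$.

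Item 1 counts both minima and saddles. Fixing also the overlaps $\mathbf q$ with $\sigma_0,\dots,\sigma_{i-1}$ can only lower the count. The quenched $(i+2)$-point complexity of nondegenerate stationary points therefore obeys

$$\Sigma^{(i+2)}(\epsilon,q,\mathbf q\,|\,\text{path})\le\Sigma^{(2)}(\epsilon,q|\epsilon_i)\qquad\text{for all }\mathbf q.\tag{4}$$

For the next jump of the path, Theorem 1(a) shows that the maximum over $\mathbf q$ attains this bound. For $i=1$, (4) excludes the local accumulation and clustering defined in [3].

### B. Exponentially long paths

Consider the graph whose vertices are the $\kappa$-gapped minima with energy within $\eta$ of $\epsilon$. Two vertices are joined when their overlap is within $\eta$ of $q$. Run the simple random walk on this graph from $\sigma_0$, drawn as above with $\epsilon_0=\epsilon$. The limits are $N\to\infty$, then $\eta_0\to0$, then $\eta\to0$.

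**Theorem 2.** Let $(\epsilon\to\epsilon,q)$ be regular. For all $\rho,\delta>0$ there is $c>0$ with the following property. If $\mathbb P_\epsilon(A)\ge\frac12$, then w.h.p., simultaneously for all $i\le e^{cN}$,

$$(h,\sigma_i)\in A^\rho\qquad\text{and}\qquad\deg\sigma_i\ge e^{N[\Sigma^{(2)}(\epsilon,q|\epsilon)-\delta]}.$$

This applies in particular to the closest iso-energetic jumps, $q=q_M(\epsilon)=\max\{q:\Sigma^{(2)}(\epsilon,q|\epsilon)\ge0\}$.

### C. Where no replica input is needed

**Theorem 3.** Let $p\ge3$. A jump with $\Sigma^{(2)}\ge0$ is regular in each of the following cases.

(i) Both energies are at most some $\bar\epsilon<\epsilon_{\rm th}$, and $0\le q\le q_*$ for a constant $q_*(p,\bar\epsilon)>0$.

(ii) The jump is iso-energetic and

$$\epsilon^2q^{p-2}(1+q)^2\le 6/25.\tag{5}$$

In case (ii) with $\Sigma^{(2)}>0$, a path of finitely many such jumps also satisfies $\sigma_i\cdot\sigma_j=q^{|i-j|}+o(1)$ w.h.p.

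Condition (5) holds for all $q\le q_M(\epsilon)$ in two notable cases (Appendix C.4):

- $p=3$ and $\epsilon\le-1.167$, the reference energy of [3];
- any $p$ and $\epsilon\le-1.8$.

As $p\to\infty$, $\epsilon_{\rm gs}\to-\infty$ while $\epsilon_{\rm th}\to-\sqrt2$. The second case then covers a fraction of the energy interval that tends to one.

## V. Consequences for activated dynamics

**No iso-energetic avalanches.** Take $q=q_M(\epsilon)$ in Theorem 2. For exponentially many jumps, the closest nondegenerate stationary points of energy $\epsilon$ remain at overlap $q_M$, up to an arbitrarily small error. The barrier per spin likewise remains at $b_N(\epsilon,r)$. No extensive barrier is lowered by the earlier jumps, and this conclusion needs no relation between barriers and distances.

**The origin of memory.** A jump that violates (1) lands on a minimum having a neighbour that a typical minimum lacks, namely the starting point. Only uphill jumps can do this.

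A closest uphill jump always does, because the left side of (1) is then zero. Memory in this sense thus appears at any energy increase, well before the clustering threshold reported in [3]. An uphill jump with enough available targets satisfies (1) and leaves no memory.

## VI. Conclusions

Whether a path of any length has memory is decided by the one- and two-point complexities alone. The results are unconditional in the range of Theorem 3. Elsewhere they use (R), which we have not proved in full.

Our statements concern jump processes between minima, and not the Langevin dynamics itself. They also leave open mixed models, whose two-point structure is richer [13].

## Appendix A: Kac–Rice estimates and concentration

Let $\mathbb P_\theta$ be the law of $h$ conditioned on $\ell$ stationary points with parameters $\theta$. Under it,

$$T=\bar T_\theta+\Pi_\theta J/\sqrt N,$$

where $\Pi_\theta$ projects onto the kernel of $T\mapsto(T\sigma_a^{p-1})_{a\le\ell}$.

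These $\ell N$ constraints are linearly independent for $p\ge3$. Indeed, in a basis extending $(\sigma_a)$ they fix distinct components of $T$. Their Gram matrix consists of $N-\ell$ copies of $(Q_{ab}^{p-1})/p$ and one $\ell^2\times\ell^2$ block that does not depend on $N$. It is therefore uniformly well conditioned on compact sets of parameters, and $S_\ell$ is smooth there. Constants $C$ depend only on $p$, the fixed gaps and such a compact set.

Let $\mathcal K$ be the set of landscapes whose derivatives up to order three are bounded by $K$ on the unit ball. The usual net bound, combined with Anderson's inequality for the conditioned laws, gives $\mathbb P_\theta(\mathcal K^c)\le e^{-N}$ for a large constant $K$. The same bound holds without conditioning.

**Lemma 1.** Condition on $j\in\{0,1\}$ stationary points, and set $S_0=0$. Count the completions to $\ell$ stationary points that have parameters in a compact set $W$ and a rotation-invariant property $\mathcal B$. The mean count is at most

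$$e^{N\max_W(S_\ell-S_j)+o(N)}\ \sup_W\mathbb P_\theta(\mathcal B)^{1/2}.$$

Suppose also that $\ell=j+1$, that $W$ is a box, that $\mathbb P_\theta(\mathcal B)\to1$ uniformly, and that $\mathcal B$ forces the new point to be $\kappa$-gapped. Then the mean count is at least $e^{N\min_W(S_\ell-S_j)-o(N)}$.

*Proof.* Apply the weighted Kac–Rice formula [14, Ch. 6] to $\sqrt2h$. For $j=0$ the factors are, up to $e^{o(N)}$:

- the volume of tuples, $(2\pi e/N)^{\ell N/2}(\det Q)^{N/2}$;
- the density at zero of the gradient components orthogonal to the points, $(2\pi p/N)^{-\ell N/2}\det(Q_{ab}^{p-1})^{-N/2}$;
- the density of the $\ell^2$ remaining constraints, $e^{-N\|\bar T_\theta\|^2/2}$;
- the conditional mean of $\mathbf 1_{\mathcal B}$ times the absolute Hessian determinants.

For $j=1$, divide the first three factors by their one-point values and omit the determinant at the root.

The constraints involve only components of $T$ with at most one index outside the span of the points. Each Hessian thus has an unconditioned GOE block of size $N-\ell$. The rest has bounded rank and a norm with Gaussian tails.

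Bound $|\lambda|$ by $\max(|\lambda|,\delta)$, use interlacing and the speed-$N^2$ large deviations of the GOE spectrum, and let $\delta\to0$, as in [11]. The $L^s$ norm of each determinant is then at most $[p(p-1)]^{N/2}e^{N\Omega(z)+o(N)}$, for every fixed $s$. Hölder's inequality gives the upper bound.

For a gapped Hessian of bounded norm, convergence to the semicircle law gives the matching lower bound on the determinant. ∎

**Lemma 2.** For every $\rho>0$ there is $a>0$ such that, for large $N$ and $|\theta-\theta'|\le a$,

$$\mathbb P_\theta(A)\ge e^{-aN}\quad\Longrightarrow\quad\mathbb P_{\theta'}(A^\rho)\ge1-e^{-aN}.$$

Any one of the conditioned points may serve as the root.

*Proof.* Fix the root, let the other points depend smoothly on $\theta$, and build both laws from the same $J$. By Gaussian concentration, $J$ lies within $4\sqrt{aN}$ of the preimage of $A$, except with probability $e^{-2aN}$.

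The operator $\Pi_\theta-\Pi_{\theta'}$ has rank $O(N)$ and norm $O(a)$, and $\|\bar T_\theta-\bar T_{\theta'}\|=O(a)$. So changing $\theta$ to $\theta'$ moves $T$ by $O(a)$, except with probability $e^{-N}$. Finally, $\|h\|_{C^2}\le C\|T\|$. ∎

**Lemma 3.** Let $h\in\mathcal K$ and let $x$ be $\kappa$-nondegenerate. Then no other stationary point lies within $1/C$ of $x$.

If $\|h-h'\|_{C^2}\le\rho$ with $\rho$ small, then $h'$ has a stationary point $x'$ within $C\rho$ of $x$. Its energy and Hessian eigenvalues differ from those of $x$ by at most $C\rho$. The map $x\mapsto x'$ is injective, and $d((h,x),(h',x'))\le C\rho$.

*Proof.* Apply the quantitative inverse function theorem to the gradient in a chart around $x$. Its constants involve only $\kappa$ and $K$. For the last claim, use the plane rotation taking $x$ to $x'$. ∎

## Appendix B: Proof of Theorems 1 and 2

Let $G$ be the event that the root is $4\kappa$-gapped, so that $\mathbb P_\epsilon(G)\to1$. For small $\rho$, the root of any landscape in $G^\rho$ is $3\kappa$-gapped.

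### 1. One jump

The key fact is that conditioning on a regular neighbour leaves the root typical.

**Lemma 4.** Let $(\epsilon\to\epsilon',q)$ be regular and $\rho>0$. There is $a>0$ such that, if $\mathbb P_\epsilon(A)\ge\frac12$ and $N$ is large,

$$\mathbb P_\theta\big((h,\sigma)\notin A^\rho\big)\le e^{-aN}\qquad\text{for all }\theta\text{ within }a\text{ of }(\epsilon,\epsilon',q).$$

Here $\sigma$ is the first point of the pair.

*Proof.* By Lemma 2 there is $a_1>0$ with $\mathbb P_{\tilde\epsilon}(A^{\rho/2})\ge1-e^{-a_1N}$ whenever $|\tilde\epsilon-\epsilon|\le a_1$. For $\eta<a_1/2$, regularity then gives

$$\mathbb E_{\tilde\epsilon}\big[\mathcal N_\eta\mathbf 1_{A^{\rho/2}}\big]\ge\tfrac12e^{N(\Sigma^{(2)}-2\eta)}.$$

Comparing with Lemma 1, some $\tilde\theta$ in the $\eta$-window satisfies $\mathbb P_{\tilde\theta}(A^{\rho/2})\ge e^{-C\eta N}$. Take $\eta$ small and apply Lemma 2 to the pair law, with radius $\rho/2$. ∎

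**Lemma 5.** Suppose a jump and its reverse are regular. For every $\eta>0$, with $\mathbb P_\epsilon$-probability tending to one, the root has at least $e^{N(\Sigma^{(2)}-\eta)}$ $2\kappa$-gapped $\eta$-neighbours.

*Proof.* Apply Lemma 4 to the reversed jump with $A=G$. Under the pair law, the neighbour fails to be $3\kappa$-gapped with probability at most $e^{-aN}$.

Take $\eta'\ll a$. By Lemma 1 and Markov's inequality, at most $e^{N(\Sigma^{(2)}-a/4)}$ of the $\eta'$-neighbours fail, except with probability $e^{-aN/8}$.

By regularity, the following therefore has $\mathbb P_{\tilde\epsilon}$-probability at least $\frac12e^{-\eta'N}$: $h\in\mathcal K$, and at least $\frac12e^{N(\Sigma^{(2)}-\eta')}$ of the $\eta'$-neighbours are $3\kappa$-gapped.

Choose $\rho\ll\min(\eta,\kappa)$, and then $\eta'$ small. By Lemma 2, a landscape drawn from $\mathbb P_\epsilon$ lies within $\rho$ of this event with probability tending to one. Lemma 3 carries the neighbours over to it. ∎

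### 2. Proof of Theorem 1 and the Corollary

*Starting point.* By [10,11], w.h.p. at least $e^{N\Sigma(\epsilon_0)}$ stationary points have energy within $\eta_0$ of $\epsilon_0$. By Lemmas 1 and 2, the mean number of them outside $A^\rho\cap G^\rho$ is at most $e^{N(\Sigma(\epsilon_0)+C\eta_0-a/2)}$. So $\sigma_0$ exists and is typical.

*Induction.* Suppose $\sigma_i$ is typical, and write $\Sigma_+=\Sigma^{(2)}(\epsilon_{i+1},q_{i+1}|\epsilon_i)$. Fix $\rho$, and fix $A$ with $\mathbb P_{\epsilon_{i+1}}(A)\ge\frac12$.

Lemma 4 for the reversed jump, together with Lemma 1, provides constants $a',b>0$ for which the first property below holds. Lemma 5 provides the second. Both have $\mathbb P_{\epsilon_i}$-probability tending to one.

- At most $e^{N(\Sigma_+-b)}$ $a'$-neighbours $x$ have $(h,x)\notin A^{\rho/2}$.
- At least $e^{N(\Sigma_+-\eta_{i+1}/2)}$ $(\eta_{i+1}/2)$-neighbours are $2\kappa$-gapped.

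Let $A'$ be the set of rooted landscapes in $\mathcal K$ with both properties. Take $\eta_{i+1}<\min(b,a'/2)$ and $\rho'\ll\min(\eta_{i+1},\rho,\kappa)$. By typicality, w.h.p. $(h,\sigma_i)$ lies within $\rho'$ of a member of $A'$. Also $h\in\mathcal K$ w.h.p.

Now use Lemma 3 in both directions. Transport to $h$ shows that $\sigma_i$ has at least $e^{N(\Sigma_+-\eta_{i+1})}$ admissible successors. Transport from $h$ shows that at most $e^{N(\Sigma_+-b)}$ of them lie outside $A^\rho$. A uniform choice avoids the latter w.h.p., so $\sigma_{i+1}$ is typical.

*Corollary.* For item 1, let $A$ be the event that the stated bound holds for all $2\eta$-neighbours. Lemma 1 gives $\mathbb P_{\epsilon_i}(A)\to1$, and Lemma 3 with $\rho\ll\eta$ transfers the bound to $\sigma_i$. This also supplies the upper bound on the number of choices in (a).

For item 2, note that $B_r$ is 2-Lipschitz for $d$. Apply typicality to $\{B_r\le b_N\}$ and to $\{B_r\ge b_N\}$.

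*Part (b).* By (3), $\Sigma^{(2)}(\epsilon_{i-1},q_i|\epsilon_i)<0$. For small $b$, let $A$ be the event that the root has no $b$-neighbour of type $(\epsilon_{i-1},q_i)$. By Lemma 1, $\mathbb P_{\epsilon_i}(A)\to1$.

On the other hand, $\sigma_{i-1}$ is a $\kappa$-gapped $(b/2)$-neighbour of $\sigma_i$ of this type. By Lemma 3, $(h,\sigma_i)\notin A^\rho$ for $\rho\ll b$ whenever $h\in\mathcal K$. ∎

### 3. Proof of Theorem 2

An iso-energetic jump is its own reverse, so the preceding argument applies. W.h.p. the starting set has at least $e^{N\Sigma}$ elements, up to a factor $e^{-\eta N}$, and $\deg\sigma_0\ge e^{N(\Sigma^{(2)}-\eta)}$.

Fix such a landscape and discard the starting points of smaller degree. The remaining initial measure is pointwise at most $e^{-N(S_2-2\eta)}\deg(\cdot)$, where $S_2=\Sigma+\Sigma^{(2)}$. The degree is an invariant measure of the walk, so this bound holds at all times. Each step therefore lies in a given vertex set $V$ with probability at most

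$$e^{-N(S_2-2\eta)}\sum_{x\in V}\deg x.$$

For $V=\{x:(h,x)\notin A^\rho\}$, the sum counts pairs of stationary points whose first point lies outside $A^\rho$. By Lemmas 1 and 4 it is w.h.p. at most $e^{N(S_2+C\eta-a/2)}$.

For $V=\{x:\deg x<e^{N(\Sigma^{(2)}-\delta)}\}$, the sum is w.h.p. at most $e^{N(S_2+C\eta-\delta)}$, since there are at most $e^{N(\Sigma+C\eta)}$ vertices.

A union bound over $e^{cN}$ steps, with $c=\min(a,\delta)/4$, finishes the proof. ∎

## Appendix C: Proof of Theorem 3

We use the notation

$$n=p-1,\quad E=\sqrt2\,\epsilon,\quad m=q^{p-2},\quad S=\frac{1-q^{2n}}{1-q^2},\quad D=(1-q^2)(S+nm).$$

### 1. The iso-energetic two-point complexity

For two points $\sigma,x$ of equal energy and overlap $q$,

$$\bar T=\frac ED\Big[(1+nm)(\sigma^{\otimes p}+x^{\otimes p})-p\,q^n\,\mathrm{Sym}(\sigma^{\otimes n}\otimes x+x^{\otimes n}\otimes\sigma)\Big].\tag{6}$$

Indeed, this tensor lies in the span of the constraints, and contraction gives $\bar Tx^n=Ex$ and $\bar T\sigma^n=E\sigma$. Its squared norm is $2E^2(1-g)$ with $g=(q^p-q^{2n})/D$. Hence

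$$s(q):=\Sigma^{(2)}(\epsilon,q|\epsilon)=\Sigma(\epsilon)-\tfrac12\log S+E^2g.$$

**Lemma 6.** If $q\ge0$ and $s(q)\ge0$, then $s(r)<s(q)$ for $q<|r|<1$. Moreover $s>0$ on $[0,q)$.

*Proof.* Let $B=1-nm^2+(n-1)m^2q^2$, which is positive on $(0,1)$ by the AM–GM inequality. Differentiation gives

$$g'=\frac{p\,q\,m\,B}{D^2},\qquad \tfrac12(\log S)'=\frac{qB}{(1-q^2)^2S}.$$

So $s'$ has the sign of $z^2-(w+2+1/w)$, where $w=S/(nm)=n^{-1}\sum_{i=0}^{n-1}q^{2i-n+1}$.

The function $w$ decreases from $\infty$ to $1$. Hence $s$ first decreases strictly, and then increases to $s(1^-)=\frac12+\Omega(z)-z^2/4$. This limit is negative for $z>2$, because $\Omega(2)=\frac12$ and $\Omega'<1$ there.

Finally, $s(-r)\le s(r)$ for $r>0$. For even $p$ the function $s$ is even, and for odd $p$ we have $g(-r)<0<g(r)$. ∎

### 2. Two neighbours of the same root

Let $x=q\sigma+\sqrt{1-q^2}\,u$ and $x'=q\sigma+\sqrt{1-q^2}\,u'$ have the same energy, with $u,u'\perp\sigma$. Set

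$$t=u\cdot u',\qquad r=x\cdot x'=q^2+(1-q^2)t,\qquad \hat t=\frac{r^n-q^{2n}}{1-q^{2n}}.$$

The annealed complexity of such pairs, given the root, is $2\Sigma^{(2)}+\Delta(t)$, with $\Delta=S_3-2S_2+S_1$. The determinants in (2) contribute $\frac12\log\frac{1-t^2}{1-\hat t^2}$ to $\Delta$.

Let $F_x=\bar T_{\sigma,x}-\bar T_\sigma$. It is orthogonal to the constraints at $\sigma$. Hence $F_x=\sum_{j\ge2}e_jU_j(u)$, where $U_j(u)$ is the normalized symmetrization of $\sigma^{\otimes(p-j)}\otimes u^{\otimes j}$. Therefore

$$\langle F_x,F_{x'}\rangle=\varphi(t):=\sum_{j\ge2}e_j^2t^j.$$

The tensor $F=\bar T_{\sigma,x,x'}-\bar T_\sigma$ satisfies $\langle F,F_x\rangle=\langle F,F_{x'}\rangle=\|F_x\|^2$. Expanding $\|F-F_x-F_{x'}\|^2\ge0$ gives $\|F\|^2\ge2\|F_x\|^2-2\varphi(t)$. So, whenever $|\hat t|\le|t|$,

$$\Delta(t)\le-\tfrac12(t^2-\hat t^2)+\varphi(t).\tag{7}$$

*Equal energies.* From (6),

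$$e_j^2=\frac{E^2}{D^2}\binom pj q^{2(p-j)}(1-q^2)^j\,[1+(j-1)m]^2 .$$

Use $[1+(j-1)m]^2=(1-m)^2+(2m-m^2)j+m^2j(j-1)$, and write $v=q^2$ and $y=r-v$. Then

$$\frac{D^2}{E^2}\varphi=(1-m)^2(r^p-v^p-pv^ny)+(2m-m^2)\,p\,y\,(r^n-v^n)+m^2pn\,y^2r^{p-2}.$$

After division by $y^2$, each term is a polynomial in $r$ with non-negative coefficients. The same holds for $\hat t/t$. So on $|r|\le q$, both $|\varphi|/t^2$ and $|\hat t/t|$ are largest at $r=q$, where $t=q/(1+q)$.

At that point $\hat t/t\le m(1+q)$, which is at most $0.18$ by (5) and $\epsilon^2>4/3$. Also, with $j$ binomial of parameters $(p,1-q)$,

$$\varphi\le\frac{E^2q^p}{D^2}\,\mathbb E[1+(j-1)m]^2=\frac{E^2q^p}{D^2}\big[(1+m\nu)^2+m^2pq(1-q)\big],$$

where $\nu=n(1-q)-q$.

We have $D\ge1+m\nu+mpq(1-q)$ and $2(1+m\nu)\ge m$, so the bracket is at most $D^2$. Thus $\varphi/t^2\le E^2m(1+q)^2\le0.48$. Inserting these bounds in (7) gives

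$$\Delta(t)\le-0.003\,t^2\qquad\text{for }|r|\le q.\tag{8}$$

The constants leave a strict margin. By continuity, (8) extends to nearby $q$ and to $|r|\le q+2\delta$, for some $\delta>0$.

### 3. The second moment

Work under $\mathbb P_\epsilon$. Let $Y$ count the $\eta$-neighbours with a property $\mathcal B$. We choose $\mathcal B$ to imply that $h\in\mathcal K$ and that the neighbour is $\kappa$-gapped, and to have pair probability tending to one. Lemma 1 gives $\mathbb EY\ge e^{N(\Sigma^{(2)}-C\eta)}$.

By Lemma 3 there is $c_0>0$ such that, given $x$, at most three counted points $x'$ have $|t|>1-c_0$ or $|r|>1-c_0$. These lie near $x$, near $-x$, or near $2q\sigma-x$.

It suffices to show $\mathbb EY^2\le e^{C\eta N}(\mathbb EY)^2$. The Paley–Zygmund inequality then gives regularity, since $\eta$ is arbitrary.

*Case (i).* At $q=0$, conditioning on the root leaves the Hessian at $x$ unchanged, except that one diagonal entry is set to zero when $p=3$. So $x$ is $4\kappa$-gapped with probability tending to one. By Lemma 2 it is $\kappa$-gapped for small $q$. We take $\mathcal B$ to be this property together with $h\in\mathcal K$.

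At $q=0$ we also have $e_2=0$ and $\hat t=t^n$. So there is $t_1>0$ such that, for small $q$ and $|t|\le t_1$, both $|\hat t|\le|t|/2$ and $\varphi\le t^2/4$. Then (7) gives $\Delta\le0$.

For $t_1\le|t|\le1-c_0$ and $q=0$, $\Delta(t)=s(t)-s(0)$ at the energy of the neighbours. This is negative by Lemma 6. By compactness it stays negative for small $q$, uniformly over energies in $[\epsilon_{\rm gs},\bar\epsilon]$.

Lemma 1 now gives $\mathbb EY^2\le3\,\mathbb EY+e^{N(2\Sigma^{(2)}+C\eta)}$, which is enough because $\Sigma^{(2)}\ge0$.

*Case (ii).* Let $\bar q$ satisfy (5) and $s(\bar q)\ge0$. Both conditions then hold on $[0,\bar q]$. The set of regular $q$ in this interval is closed, and by (i) it contains a neighbourhood of $0$. We show that it is also open.

Let $q_0>0$ be regular, and take $\delta$ as after (8). By Lemma 6 there is $b>0$ with

$$s(r)\le s(q_0)-3b\qquad\text{for }q_0+\delta\le|r|\le1-c_0/2.$$

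Let $A\subset G$ be the event that the root has at most $e^{N(s(q_0)-2b)}$ stationary points in this overlap range, with energies in a small fixed window around $\epsilon$. By Lemma 1, $\mathbb P_\epsilon(A)\to1$.

Take $\mathcal B=\{h\in\mathcal K,\ (h,x)\in A^\rho\}$ with $\rho$ small. The jump at $q_0$ is its own reverse. So by Lemma 4, $\mathcal B$ has pair probability tending to one for all $q$ near $q_0$.

By Lemma 3, each counted $x$ has at most $e^{N(s(q_0)-2b)}$ counted partners with $q_0+2\delta\le|r|\le1-c_0$. The pairs with smaller $|r|$ are controlled by (8) and Lemma 1. Therefore

$$\mathbb EY^2\le\big(3+e^{N(s(q_0)-2b)}\big)\mathbb EY+e^{N(2s(q)+C\eta)}.$$

For $q\in[0,\bar q]$ near $q_0$ we have $s(q)\ge\max(0,s(q_0)-b)$. The required bound follows, so $q$ is regular.

*Overlaps along the path.* Let $s(q)>0$, and draw two independent successors of $\sigma_i$. Each is typical by Theorem 1. By the Corollary, Lemma 6 and the bound on exceptional points above, w.h.p. they satisfy $|r|\le q+\delta$ and $|t|\le1-c_0$.

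In this range, (8) and Lemma 1 show that under $\mathbb P_\epsilon$ the pairs with $|t|$ above any fixed positive value number at most $e^{N(2s(q)-b')}$, for some $b'>0$. Typicality of $\sigma_i$ and Lemma 3 transfer this bound. So $t=o(1)$ w.h.p.

Let $M_i=\mathbb E[uu^\top\,|\,h,\sigma_0,\dots,\sigma_i]$. For $j\le i$,

$$\mathbb E(u\cdot\sigma_j)^2\le\mathbb E(\operatorname{Tr}M_i^2)^{1/2}\le(\mathbb E\,t^2)^{1/2}=o(1).$$

Hence $\sigma_{i+1}\cdot\sigma_j=q\,\sigma_i\cdot\sigma_j+o(1)$, and the claim follows by induction. ∎

### 4. The two explicit ranges

By Lemma 6, it suffices to find one $q$ that satisfies (5) and has $s(q)<0$.

For $p=3$,

$$s(q)=\Sigma(\epsilon)-\tfrac12\log(1+q^2)+\frac{2\epsilon^2q^3}{(1+q)^3}.$$

Take $q=0.135$. Since $\epsilon^2\le\epsilon_{\rm gs}^2<1.373$, condition (5) holds. For $\epsilon\le-1.167$ we have $\Sigma(\epsilon)<0.00403$, so $s(q)<0.00403-0.00903+0.00463<0$.

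For general $p$ and $\epsilon\le-1.8$, choose $q$ by $m=0.06/\epsilon^2$, which implies (5). We have $g\le m$, $n(1-q^2)\le4\log(1/m)$, and $\Omega(z)\le\log z\le\frac12\log(3\epsilon^2)$. These give

$$s(q)\le0.621+\tfrac12\log(3\epsilon^2)+\tfrac12\log\!\big(4\log(\epsilon^2/0.06)\big)-\epsilon^2 .$$

The right side is below $-0.09$ at $\epsilon^2=3.24$, and it decreases for larger $\epsilon^2$.
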